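\documentclass[pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Transmission law and growing modes in $\mathcal{PT}$-symmetric quasi-one dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded factor, how every transmission eigenvalue of a periodic non-Hermitian lattice depends on the lattice length, for generic contacts and almost all lengths. The result covers any width, any finite hopping range, singular hopping matrices, and exceptional points of any order. In $\PT$-symmetric lattices that are reciprocal or have a longitudinal mirror, the transmission through $N$ cells is of order one, of order $N^{-2}$, or exponentially small. It is exponentially small exactly when no Bloch state has the real incident energy. This proves in general a rule that was observed numerically in the cross-stitch lattice, and it shows that ordinary exceptional points conduct ballistically. A sum rule recovers the integrated imaginary part of the broken bands from the attenuation at real energies. For mirror-symmetric contacts we also count the time-growing modes exactly, at any strength of gain and loss.
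\end{abstract}

\maketitle

Waves in media with gain and loss obey non-Hermitian equations of motion. If a reflection exchanges the amplifying and absorbing regions, the system has parity-time ($\PT$) symmetry, and each eigenenergy is either real or one of a complex conjugate pair \cite{Bender,ElGanainy}. These are the unbroken and broken phases, and they meet at exceptional points (EPs). A periodic lattice can host both phases at different momenta. Since a lead injects waves at real energy, one has to ask which parts of the complex band structure conduct.

Ryu, Myoung, and Park addressed this question for the cross-stitch (CS) lattice \cite{Ryu17}. From numerical solutions with $100$ unit cells they concluded that only the unbroken phase transmits. They also argued that resonant transmission is absent at the EPs, and they probed the broken states by means of complex incident energies or overall loss. Other $\PT$-symmetric ladders and periodic structures have been treated model by model \cite{Nguyen,Achilleos,Ryu20}. Recently Zheng pointed out that such devices can be dynamically unstable \cite{Zheng1,Zheng2}. For transverse gain and loss, his second-order perturbation theory yields a growing mode with no threshold \cite{Zheng2}.

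The available general results cover separate parts of the problem. In a Hermitian periodic waveguide, each propagating channel gives a transmission eigenvalue of order one \cite{Barra}. At the band edges of Hermitian chains the conductance falls as $N^{-2}$, even at higher-order EPs of the transfer matrix \cite{Saha23,Saha24}. For non-Hermitian lattices, non-Bloch band theory gives the leading exponential rate of the Green's function at energies outside the open-boundary spectrum \cite{Xue,Hu}, and directional amplification has been tied to winding numbers and transfer matrices \cite{Wanjura,Landgraf}. Widom's determinant formula and its extensions to boundary perturbations and singular hopping give the limiting spectra \cite{Widom,KSB}. To our knowledge, no earlier result gives all transmission eigenvalues of a general non-Hermitian lattice, with their powers of $N$, in bands, in gaps, and at degeneracies.

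In this work we prove such a result (Theorem 1) and use it to classify transport in $\PT$-symmetric lattices (Theorem 2). This establishes the rule of Ref.~\cite{Ryu17} for arbitrary width, supplies its decay rates, and corrects it at the EPs. We then show that the broken phase is visible in real-energy transmission through a sum rule (Theorem 3). Finally, we replace the perturbative instability criterion by an exact count of growing modes (Theorem 4). All results are analytical, and the proofs are in the Supplementary Information.

{\it Bands of quasi-1D lattices} -
Consider a lattice with $n$ orbitals per cell,
\begin{equation}
E\psi_j=H_-\psi_{j-1}+H_0\psi_j+H_+\psi_{j+1},
\label{bulk}
\end{equation}
where $H_0$ and $H_\pm\neq0$ are arbitrary complex $n\times n$ matrices. Any finite hopping range takes this form once the cell is enlarged. We write $r=\operatorname{rank}H_-$, $r'=\operatorname{rank}H_+$, and $m=r+r'$. In flat-band lattices these ranks are often smaller than $n$. Define
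\begin{equation}
H(z)=H_-z^{-1}+H_0+H_+z,\qquad \chi(z)=\det[E-H(z)].
\end{equation}
The Bloch bands $\varepsilon_\alpha(k)$ are the eigenvalues of $H(e^{ik})$.

The polynomial $z^r\chi(z)$ has degree at most $m$ (see Supplementary Information I). We call its roots {\it multipliers} and place any missing roots at infinity, so that there are $m$ of them. An energy is {\it regular} if $\chi\not\equiv0$, at most $r$ multipliers vanish, and at most $r'$ are infinite. This holds whenever the $z^0$ coefficient of $\chi$ is nonzero. That coefficient is a monic polynomial of degree $n$ in $E$, so at most $n$ energies are not regular.

The finite nonzero multipliers are grouped into Jordan blocks. A block of size $\ell$ at $z$ is a chain of $\ell$ solutions of Eq.~(\ref{bulk}), equal to $z^j$ times polynomials in $j$ of degrees $0,\dots,\ell-1$. For a lattice of $N$ cells we assign to this block the $\ell$ {\it scales}
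\begin{equation}
|z|^NN^{\ell-1},\quad |z|^NN^{\ell-3},\quad\dots,\quad |z|^NN^{-(\ell-1)}.
\label{scales}
\end{equation}
Zero and infinite multipliers have scales $0$ and $\infty$. We list all scales in their large-$N$ order, $s_1\le s_2\le\dots\le s_m$.

{\it Transport in quasi-1D lattices} -
Attach to each end a lead made of $M$ chains with dispersion $E=-V_0\cos q$, $0<q<\pi$. A {\it contact} is specified by complex $n\times M$ coupling matrices $W_{L,R}$ and Hermitian potentials $\Phi_{L,R}$ on the end cells. If $H_N$ is the Hamiltonian of the $N$ cells, the transmission matrix is, up to a phase \cite{Fisher},
\begin{equation}
\mathsf t=\frac{4\sin q}{V_0}\,W_R^\dagger G_{N1}W_L,\qquad
G=(E-H_N-\Sigma_L-\Sigma_R)^{-1},
\label{tmat}
\end{equation}
where $\Sigma_{L,R}=\Phi_{L,R}+\sigma W_{L,R}W_{L,R}^\dagger$ and $\sigma=-2e^{iq}/V_0$. The transmission eigenvalues $T_1\ge\dots\ge T_M$ are those of $\mathsf t^\dagger\mathsf t$, and $T=\sum_\mu T_\mu$. At most $r$ of them are nonzero.

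We write $a_N\asymp b_N$ if $C^{-1}b_N\le a_N\le Cb_N$ with $C$ independent of $N$. The relation holds for {\it almost all lengths} if, for every $\epsilon>0$, some $C$ works outside a set of $N$ of upper density less than $\epsilon$. The excluded lengths leave room for Fano zeros and lasing resonances. A statement holds for {\it generic} contacts if it holds outside the zero set of a nonzero polynomial in the real contact parameters. This polynomial may depend on $E$, but not on $N$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $E$ be a regular energy of any lattice (\ref{bulk}). For generic contacts and almost all lengths,
\begin{equation}
T_\mu\asymp s_{r+1-\mu}^{\,2},\qquad 1\le\mu\le\min(M,r).
\label{main}
\end{equation}
If $s_r/s_{r+1}\to0$, the upper bound $T\le Cs_r^2$ holds for all large $N$.}
\medskip

The proof is in Supplementary Information II, which also gives the genericity condition explicitly. No symmetry has been assumed so far.

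There are two standard $\PT$-symmetric geometries. A longitudinal mirror reverses the transport direction and gives $PH(e^{ik})^*P=H(e^{ik})$, where the permutation matrix $P=P^\dagger=P^{-1}$ is the action of the mirror within a cell. A transverse mirror, as in the CS lattice, leaves each cell in place. If the lattice is also reciprocal, $H_N^T=H_N$, then $PH(e^{ik})P=H(e^{ik})^\dagger$. In both cases
\begin{equation}
\chi(e^{ik})\ \text{is real for real $E$ and $k$}.
\label{real}
\end{equation}

In the transverse reciprocal case we call a contact {\it even} if $PW_{L,R}=W_{L,R}$ and $[P,\Phi_{L,R}]=0$. We call it {\it complete} if $M=r$ and each end cell maps the lead amplitudes one-to-one onto the amplitudes of the adjacent bond. Supplementary Information III states this as an explicit rank condition.

\medskip\noindent
{\bf Theorem 2.} {\it Assume Eq.~(\ref{real}), and let $E$ be any real energy that is not a flat-band energy. Then $E$ is regular, and the number of odd-sized blocks on the circle $|z|=1$ is even, say $2\nu$. The sequence $s_r^2,s_{r-1}^2,\dots,s_1^2$ consists of

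(i) $\nu$ terms equal to one,

(ii) the negative powers among $N^{-2(\ell-1)},N^{-2(\ell-3)},\dots$ from each block on the circle, and

(iii) exponentially small or vanishing terms.

\noindent Hence, for generic contacts and almost all lengths,
\begin{equation}
T\asymp
\begin{cases}
1 & \text{if some block on the circle is odd},\\
N^{-2} & \text{if the circle carries blocks and all are even},\\
N^{2(\ell_*-1)}e^{-2\kappa N} & \text{if no Bloch state has energy $E$}.
\end{cases}
\label{three}
\end{equation}
Here $e^{-\kappa}$ is the largest modulus of a multiplier inside the circle, and $\ell_*$ is the size of the largest block with that modulus. In the last two cases the upper bound holds for all large $N$.

If the lattice is transverse and reciprocal and no multiplier vanishes, then Eqs.~(\ref{main}) and (\ref{three}) hold for every complete even contact and all large $N$.}
\medskip

Broken bands therefore open no channel, however many there are and however they overlap the real bands. The $N^{-2}$ law of Refs.~\cite{Saha23,Saha24} extends to non-Hermitian multiband lattices. The order of a degeneracy, which that law does not detect, appears in the lower eigenvalues. For example, a single block of size four gives $T_1\asymp N^{-2}$ and $T_2\asymp N^{-6}$.

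The theorem also decides transport at an EP of the Bloch Hamiltonian. Suppose that $p$ bands coalesce at a real energy $E$ and momentum $k_0$, with one eigenvector. There is then one block at $e^{ik_0}$, and its size is the order of the zero of $\chi$. For the ordinary dispersion $(\varepsilon-E)^p\propto k-k_0$ this order is one. Such an EP conducts ballistically for every $p$.

Two examples show that the hypotheses matter. First, $\PT$ symmetry alone does not imply the rule. The ladder of Ref.~\cite{Lee},
\begin{equation}
H(e^{ik})=-(1+2\cos k)\sigma_x+(i\gamma/2-2\sin k)\sigma_z ,
\end{equation}
has the same $\PT$ symmetry as the CS lattice but is not reciprocal. At $E=0$ it has $r=1$ and multipliers $4/(\gamma-2)$ and $-(2+\gamma)/4$. For $2<\gamma<6$ both lie outside the circle, so $T$ grows exponentially although no Bloch state has zero energy. Second, some contacts must be excluded. Two uncoupled Hatano--Nelson chains \cite{Hatano} with opposite bias satisfy Eq.~(\ref{real}), yet one of them amplifies if each is contacted separately.

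{\it Transport in $\PT$-symmetric cross-stitch lattices} -
The device of Ref.~\cite{Ryu17} has $H_0=-t\sigma_x+i\gamma\sigma_z/2$, $H_\pm=-d(\sigma_0+\sigma_x)$, $W_{L,R}=-g(1,1)^T$, $\Phi_{L,R}=0$, and $P=\sigma_x$. Its multipliers are $e^{\pm ik}$, where
\begin{equation}
-4d\cos k=E+t+\frac{\gamma^2}{4(E-t)} .
\label{cosk}
\end{equation}
Here all constants can be found (see Supplementary Information IV). With $\beta=2g^2/(dV_0)$ and $0<k<\pi$,
\begin{equation}
\frac1T=1+\Big(\frac1{\tau^2}-1\Big)\sin^2[(N+1)k+\varphi],\qquad
\tau=\frac{2\beta\sin q\sin k}{1+\beta^2-2\beta\cos q\cos k},
\label{band}
\end{equation}
where $\varphi=\arg[(1-\beta e^{i(q-k)})(1-\beta e^{-i(q+k)})]$.

The EPs lie at $E=t\pm\gamma/2$, where $\cos k=-E/2d$. For $|E|<2d$ they obey Eq.~(\ref{band}), so $T\ge\tau^2$ at every length. Take the parameters of Ref.~\cite{Ryu17}, $t=d=g=1$ and $V_0=10$. At $\gamma=1$ the lower EP has $T>0.139$ for all $N$. For $N=100$ there are at least $67$ values of $\gamma$ for which $T=1$ exactly at the lower EP. Resonant transmission thus does occur at EPs, contrary to the statement in Ref.~\cite{Ryu17}. An EP becomes subdiffusive, $T\asymp N^{-2}$, only when it merges with its partner at $k=0$ or $\pi$.

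{\it Complex eigenenergies in $\PT$-symmetric quasi-1D lattices} -
Although the broken bands do not conduct, they control the strength of the attenuation. Let
\begin{equation}
\kappa_{\rm tot}(E)=\sum_{0<|z|<1}\ln\frac1{|z|},
\end{equation}
where the sum runs over multipliers. By Theorem 2, for $M\ge r$ the product of the nonzero transmission eigenvalues decays at the rate $2\kappa_{\rm tot}$ per cell. This rate does not depend on the leads. Write the coefficient of the highest power of $z$ in $\chi$ as $c(E)=c_0\prod_{a=1}^{n_0}(E-\zeta_a)$.

\medskip\noindent
{\bf Theorem 3.} {\it If Eq.~(\ref{real}) holds, then}
\begin{equation}
\lim_{R\to\infty}\int_{-R}^{R}\Big[\kappa_{\rm tot}(E)-\ln\Big|\frac{E^{\,n-n_0}}{c_0}\Big|\Big]dE
=\frac12\sum_\alpha\int_{-\pi}^{\pi}|\im\varepsilon_\alpha(k)|\,dk-\pi\sum_a|\im\zeta_a| .
\label{sum}
\end{equation}
\medskip

The subtracted logarithm is the large-$|E|$ asymptote of $\kappa_{\rm tot}$. The last term is absent for invertible hopping, where $n_0=0$. It also vanishes for the CS lattice, where $c(E)=2d(E-t)$. In these cases the left side is an order parameter built from real-energy transmission alone: it is zero if all bands are real and positive otherwise. For the CS lattice,
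\begin{equation}
\int_{-\infty}^{\infty}\big[\kappa_{\rm tot}(E;\gamma)-\kappa_{\rm tot}(E;0)\big]dE
=\int_{-\pi}^{\pi}\sqrt{\max\{0,\ \gamma^2/4-(t+2d\cos k)^2\}}\;dk .
\label{sumcs}
\end{equation}
The proof integrates a Thouless-type formula \cite{Thouless,Molinari} over energy (see Supplementary Information V).

Complex energies also appear in the open device. A zero of $D(E)=\det G^{-1}$ with $\im E>0$ is a normalizable state that grows in time. Let $n_-$ be the dimension of the $P=-1$ subspace of one cell. Let $W$ and $\Phi$ collect the two contacts as matrices on the whole lattice, and take $N\ge2$.

\medskip\noindent
{\bf Theorem 4.} {\it Consider a transverse reciprocal $\PT$-symmetric lattice with an even contact. Suppose that the lead band is wide,
\begin{equation}
V_0>\big\|\tfrac12(H_N+H_N^\dagger)+\Phi\big\|+2\|W\|^2/V_0 ,
\label{wide}
\end{equation}
and that $H_N+\Phi$ has no eigenvector $\psi$ of real energy with $W^\dagger\psi=0$. Then the device has exactly $n_-N$ growing modes, counted with multiplicity.}
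\medskip

The proof is in Supplementary Information VI. The count does not depend on the strength of gain and loss, and it applies even if every Bloch band is real. The device of Ref.~\cite{Ryu17} meets both conditions for every $\gamma\neq0$, so it has exactly $N$ growing modes. Their energies $-V_0\cos q_a$, with $\im q_a>0$, obey a finite-size counterpart of Eq.~(\ref{sumcs}),
\begin{equation}
\int_0^\pi\ln\frac{T(q;0)}{T(q;\gamma)}\,dq=4\pi\sum_{a=1}^N\im q_a ,
\label{bode}
\end{equation}
where $T(q;\gamma)$ is the transmission at gain $\gamma$. This identity is of the same type as Bode's integral \cite{Bode} and the sum rules for Jacobi matrices \cite{Killip}.

Theorem 4 affects how the stationary results should be read. In the balanced CS device, $T$ is an exact scattering coefficient, but a generic initial state does not relax to the scattering state. A uniform loss $\Gamma\ge\gamma/2>0$ removes all gain and hence all growing modes. Theorem 1 still applies, because it needs no symmetry. At $\Gamma=\gamma/2$, with the parameters above, the transmission is exponentially small at every energy except $E=t$ (see Supplementary Information IV). In this stable device the only conducting energy lies in the middle of the broken phase.

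Our results concern clean lattices at a fixed energy. The constants in Eq.~(\ref{main}) are not uniform near band edges, and disorder and gain saturation are not treated.

In summary, the length dependence of every transmission eigenvalue of a non-Hermitian quasi-1D lattice follows from its multipliers and their Jordan blocks. In the two standard $\PT$-symmetric geometries, this leaves ballistic transport, an $N^{-2}$ law, and exponential decay as the only generic possibilities, and only the unbroken phase escapes exponential decay. The broken phase enters through the energy integral of the attenuation. With even contacts, a wide lead band, and no dark states, each mirror-odd orbital contributes one growing mode.

\newpage

\section*{SUPPLEMENTARY INFORMATION}

\section{Bond amplitudes of a quasi-1D lattice}

We first remove the null spaces of the hopping matrices, as in Refs.~\cite{Dwivedi,Kunst}. We use a matrix pencil, since a transfer matrix need not exist.

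Factor $H_\pm=Y_\pm Z_\pm$ with $Y_\pm$ injective and $Z_\pm$ surjective. On the bond between cells $j$ and $j+1$ define
\begin{equation}
x_j=(u_j,v_j)=(Z_-\psi_j,\ Z_+\psi_{j+1})\in\mathbb C^r\oplus\mathbb C^{r'} .
\end{equation}
Equation (\ref{bulk}) is equivalent to the $n+m$ equations
\begin{equation}
(E-H_0)\psi_j=Y_-u_{j-1}+Y_+v_j,\qquad Z_-\psi_j=u_j,\qquad Z_+\psi_j=v_{j-1}.
\label{cell}
\end{equation}
The coefficient matrix of $\psi_j$ has rank $n$. Indeed, a null vector would be annihilated by $E-H(z)$ for all $z$, contradicting $\chi\not\equiv0$. Row operations thus split Eq.~(\ref{cell}) into $n$ equations that determine $\psi_j$ and $m$ equations
\begin{equation}
\mathcal Ax_j=\mathcal Bx_{j-1}.
\label{pencil}
\end{equation}

Put $x_j=zx_{j-1}$ in Eq.~(\ref{cell}) and compute the determinant of the resulting square system in two ways. Eliminating $\psi_j$ gives a nonzero constant times $\det(z\mathcal A-\mathcal B)$. Eliminating $x_{j-1}$ gives $\pm z^r\chi(z)$. Hence $z^r\chi$ is a polynomial of degree at most $m$, and the multipliers are the eigenvalues of the pencil. The bi-infinite solutions of Eqs.~(\ref{bulk}) and (\ref{pencil}) are in a linear bijection that commutes with translations. Their Jordan blocks at $z\neq0,\infty$ therefore agree.

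Weierstrass's theorem \cite{Gantmacher} states that if $\det(z\mathcal A-\mathcal B)\not\equiv0$, there are invertible $\Omega,\Omega'$ with $\Omega'\mathcal A\Omega=\diag(1,J_\infty)$ and $\Omega'\mathcal B\Omega=\diag(J,1)$. Here $J$ carries the finite eigenvalues and $J_\infty$ is nilpotent. Let $N'=N-2\ge m$. The solutions across cells $2,\dots,N-1$ are then parametrized by $y\in\mathbb C^m$, with
\begin{equation}
x_1=\Omega\diag(1,0)\,y,\qquad x_{N-1}=\Omega\diag(J^{N'},1)\,y .
\label{ends}
\end{equation}

For generic contacts the matrices $g_{L,R}=(E-H_0-\Sigma_{L,R})^{-1}$ exist. With a source $W_L\phi$ in cell $1$, the end cells obey $\psi_1=g_L(Y_+v_1+W_L\phi)$ and $\psi_N=g_RY_-u_{N-1}$. Thus
\begin{equation}
u_1-X_Lv_1=A\phi,\qquad v_{N-1}-X_Ru_{N-1}=0,\qquad W_R^\dagger\psi_N=Bu_{N-1},
\label{bc}
\end{equation}
where
\begin{equation}
X_L=Z_-g_LY_+,\quad A=Z_-g_LW_L,\quad X_R=Z_+g_RY_-,\quad B=W_R^\dagger g_RY_- .
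\end{equation}
In particular, $\operatorname{rank}\mathsf t\le r$.

\section{Transmission eigenvalues in finite sized lattices}

We prove Theorem 1 by estimating all minors of $\mathsf t$. The expansion used below is related to Widom's formula \cite{Widom,KSB}, but it keeps the Jordan blocks and includes the source and the drain.

{\it Minors.} Let $0\le\mu\le\min(M,r)$ and $b=r'+\mu$. Choose $\mu$ columns $A_\mu$ of $A$ and $\mu$ rows $B_\mu$ of $B$, and set
\begin{equation}
\Lambda_L=(1,\,-X_L)\,\Omega,\qquad
\Lambda_R=\begin{pmatrix}-X_R&1\\ B_\mu&0\end{pmatrix}\Omega,\qquad
\Delta_\mu=\det\begin{pmatrix}\Lambda_L\diag(1,0)&A_\mu\\ \Lambda_R\diag(J^{N'},1)&0\end{pmatrix}.
\end{equation}
By Eqs.~(\ref{ends}) and (\ref{bc}), $G$ exists if and only if $\Delta_0\neq0$. By the Schur complement formula, the chosen $\mu\times\mu$ minor of $W_R^\dagger G_{N1}W_L$ equals $\pm\Delta_\mu/\Delta_0$.

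Expanding along the last $b$ rows and applying the Cauchy--Binet formula gives
\begin{equation}
\Delta_\mu=\sum_{|I|=|I'|=b}\pm\,\xi_I\,\eta_{I'}\,\det\big[\diag(J^{N'},1)\big]_{I,I'} .
\label{expand}
\end{equation}
Here $\xi_I$ is the minor of $\Lambda_R$ on the columns $I$. The factor $\eta_{I'}$ is the determinant formed by $A_\mu$ and the columns of $\Lambda_L$ outside $I'$. The sum is restricted to sets $I'$ that contain the indices of all infinite multipliers, since those columns vanish in the upper rows.

A nonzero term requires $I$ and $I'$ to take equally many indices from each block. They can take none from the zero multipliers, on which $J^{N'}=0$. By regularity, such sets exist for $\mu=0$. For $\mu\ge1$ they exist if and only if $s_{r+1-\mu}>0$. Otherwise all $\mu\times\mu$ minors vanish and $T_\mu=0$, as Eq.~(\ref{main}) asserts. From now on we consider only values of $\mu$ for which such sets exist.

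{\it Leading terms.} Choose the basis so that a block of size $\ell$ at $z\neq0$ is $ze^{\mathcal N}$, with $\mathcal N$ the upper shift matrix. The $(a,c)$ entry of its $N'$th power is $z^{N'}N'^{\,c-a}/(c-a)!$ for $c\ge a$, and zero otherwise. An $h\times h$ minor is therefore a constant times
\begin{equation}
z^{hN'}N'^{\,\sum c-\sum a},
\end{equation}
where the sums run over the chosen columns and rows.

The exponent is largest for the upper right minor, and only for it. Its value there is
\begin{equation}
h(\ell-h)=(\ell-1)+(\ell-3)+\dots+(\ell-2h+1).
\end{equation}
The corresponding constant is $\prod_{a=0}^{h-1}a!/(\ell-h+a)!\neq0$. To see this, multiply column $c$ by $(c-1)!$. Row $a$ becomes a monic polynomial of degree $a-1$ in $c$, which leaves a Vandermonde determinant.

So the largest $h\times h$ minor of a block has the order of the product of its $h$ largest scales. Let $\Pi_b$ be the product of the finite scales among $s_m,\dots,s_{m-b+1}$, evaluated at length $N'$. Collecting the terms of largest order in Eq.~(\ref{expand}), we obtain
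\begin{equation}
\Delta_\mu=\Pi_{r'+\mu}\,[F_\mu(N')+o(1)],\qquad
F_\mu(N')=\sum_{\rm leading}c_{II'}\,\xi_I\,\eta_{I'}\,e^{i\theta_IN'} .
\label{lead}
\end{equation}
The sum is nonempty, and the $c_{II'}$ are nonzero constants independent of the contact. The phase $\theta_I$ is the sum of the arguments of the finite multipliers in $I$.

{\it No cancellation for generic contacts.} Take the first $\mu$ columns of $A$ and rows of $B$. We claim that, for each fixed integer $N'$, $F_\mu(N')$ is a nonzero rational function of the real contact parameters.

Suppose it vanishes identically. It then vanishes for complex values of these parameters too. For such values $\Phi_{L,R}$ are arbitrary matrices, and $W_{L,R}^\dagger$ is independent of $W_{L,R}$. Hence $(g_L,\,g_LW_L,\,g_R,\,W_R^\dagger g_R)$ ranges over a dense set. Since $Y_\pm$ are injective and $Z_\pm$ are surjective, so does $(X_L,A,X_R,B)$.

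The $\xi_I$ are the Pl\"ucker coordinates of the row space of $\Lambda_R$. As $X_R$ and $B_\mu$ vary, this space ranges over a dense set of $b$-planes. Next let $K$ be an $(r-\mu)\times r$ matrix whose kernel is the range of $A_\mu$. By row operations, the $\eta_{I'}$ are the maximal minors of $(K,-KX_L)\Omega$, up to fixed signs and a common nonzero factor. The row space of this matrix ranges independently over a dense set of $(m-b)$-planes.

By continuity, the bilinear expression $F_\mu(N')$ then vanishes on every pair of planes. On a pair of coordinate planes, however, it reduces to a single coefficient $\pm c_{II'}e^{i\theta_IN'}$, which is nonzero for a leading pair $(I,I')$. This contradiction proves the claim.

{\it Almost all lengths.} Consider the points $(z_a^{N'}/|z_a|^{N'})_a$, $N'=1,2,\dots$, where $z_a$ runs over the finite nonzero multipliers. Their closure $\mathcal G$ is a closed subgroup of a torus. It has finitely many components, and the points are equidistributed in it with respect to Haar measure \cite{Kuipers}. Choose one length $N'_c$ whose point lies in each component $c$. Our genericity condition is that $g_{L,R}$ exist and
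\begin{equation}
F_\mu(N'_c)\neq0\quad\text{for all $\mu$ and $c$}.
\label{generic}
\end{equation}
By the claim, this excludes only a subset of the zero set of a nonzero polynomial.

Each $F_\mu$ extends to a real-analytic function on $\mathcal G$. By Eq.~(\ref{generic}) it does not vanish identically on any component, so its zero set has measure zero. The measure of the closed set $\{\min_\mu|F_\mu|\le\delta\}$ therefore tends to zero with $\delta$. By equidistribution, this measure bounds the upper density of the lengths that fall in the set. For all other large lengths, $|\Delta_\mu|\asymp\Pi_{r'+\mu}$.

For any other choice of rows and columns, Eq.~(\ref{lead}) still gives $|\Delta_\mu|\le C\Pi_{r'+\mu}$. Now $\sqrt{T_1\cdots T_\mu}$ is the operator norm of the matrix of $\mu\times\mu$ minors of $\mathsf t$, and is thus comparable to the largest minor. Hence
\begin{equation}
\sqrt{T_1\cdots T_\mu}\asymp\frac{\Pi_{r'+\mu}}{\Pi_{r'}}\asymp s_r\,s_{r-1}\cdots s_{r+1-\mu}.
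\end{equation}
Dividing the relations for $\mu$ and $\mu-1$ gives Eq.~(\ref{main}).

Finally, if $s_r/s_{r+1}\to0$, the $r'$ largest scales can be chosen in only one way. Then $F_0$ has a single term, and $|F_0|$ is a nonzero constant. Every entry of $\mathsf t$ is therefore $O(s_r)$ for all large $N$. This completes the proof of Theorem 1.

\section{Channels of $\PT$-symmetric lattices}

{\it Counting the scales.} Equation (\ref{real}) gives $\chi(z)=\chi(1/z^*)^*$. Away from flat bands $\chi\not\equiv0$, so its extreme powers are $z^{-h}$ and $z^{h}$ for some $h\ge0$. There are then $r-h$ zero multipliers and $r'-h$ infinite ones, and $E$ is regular.

Of the other $2h$ multipliers, those off the unit circle come in pairs $z$, $1/z^*$. The number on the circle is thus even, say $2w$, and so is the number $2\nu$ of odd blocks on it. Exactly $(r-h)+(h-w)=r-w$ multipliers lie inside the circle. They supply the $r-w$ smallest scales, all exponentially small or zero.

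By Eq.~(\ref{scales}), the $2w$ scales from the circle are powers of $N$ whose exponents are symmetric about zero. The exponent zero occurs once for each odd block. The lower $w$ of these scales, which are $s_{r-w+1},\dots,s_r$, therefore consist of all the negative powers and $\nu$ ones. This proves (i)--(iii).

If $\nu>0$, then $s_r=1$. If $\nu=0<w$, then $s_r=N^{-1}$ and $s_{r+1}=N$. If $w=0$, then $s_r=N^{\ell_*-1}e^{-\kappa N}$ and $s_{r+1}$ is exponentially large or infinite; here $s_r=0$ if all inner multipliers vanish. Since $T_1\le T\le MT_1$, Theorem 1 gives Eq.~(\ref{three}) and the upper bounds for all large $N$.

{\it Complete even contacts.} For a transverse reciprocal lattice, $r=r'$. For an even contact,
\begin{equation}
\mathcal K(E)=PG^{-1}=P(E-H_N-\Phi)-\sigma WW^\dagger ,
\label{Kmat}
\end{equation}
where the first term is Hermitian at real $E$. Also $W^\dagger GW=W^\dagger\mathcal K^{-1}W$. With $\Gamma_0=4\sin q/V_0$ we have $\mathcal K-\mathcal K^\dagger=i\Gamma_0WW^\dagger$. The scattering matrix $S=1-i\Gamma_0W^\dagger\mathcal K^{-1}W$ is therefore unitary. This conservation law is due to Jin and Song \cite{Jin}.

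Completeness means that $M=r$, that $g_{L,R}$ exist, and that the four $r\times r$ matrices
\begin{equation}
Z_-g_LW_L,\qquad W_L^\dagger g_LY_+,\qquad Z_+g_RW_R,\qquad W_R^\dagger g_RY_-
\end{equation}
are invertible. On the left, the incoming amplitude is $\phi$ and the outgoing one is $\phi'=\phi-i\Gamma_0W_L^\dagger\psi_1$. The first matrix makes $(\phi,v_1)\mapsto x_1$ bijective, and the second makes $(\phi,v_1)\mapsto(\phi,\phi')$ bijective. The right end is treated in the same way.

If no multiplier vanishes, none is infinite. The lead-to-lead transfer matrix is then $C_RJ^{N'}C_L$, with invertible $C_{L,R}$ independent of $N$. The matrix $\mathcal K$ is invertible: a null vector has $W^\dagger\psi=0$, hence $x_1=0$, hence $\psi=0$.

By the block estimate of Section II, the largest $b\times b$ minor of $J^{N'}$ is comparable to $\Pi_b$ for every $b$ and all large $N$. The singular values of the transfer matrix are therefore comparable to $s_1,\dots,s_{2r}$. For unitary $S$, the polar decomposition \cite{Beenakker} states that these singular values are $e^{\pm\omega_\mu}$, with $\omega_\mu\ge0$ and $T_\mu=1/\cosh^2\omega_\mu$. Since $e^{-2\omega_\mu}\le T_\mu\le4e^{-2\omega_\mu}$, Eq.~(\ref{main}) holds for all large $N$. This completes the proof of Theorem 2.

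\section{Transmission probability in finite sized cross-stitch lattices}

Take $N\ge2$. The even and odd combinations $p_j$ and $f_j$ of the two sites in a cell \cite{Flach,Ryu17} obey
\begin{equation}
(E+t)p_j=\tfrac{i\gamma}2f_j-2d(p_{j+1}+p_{j-1}),\qquad (E-t)f_j=\tfrac{i\gamma}2p_j .
\label{fano}
\end{equation}
The leads add the self-energy $2g^2\sigma=-2d\beta e^{iq}$ at $p_1$ and $p_N$. For $E\neq t$, eliminating $f_j$ leaves a uniform chain with the dispersion (\ref{cosk}).

As usual for a finite periodic chain \cite{Sprung}, the tridiagonal determinant is expressed through $U_j=\sin[(j+1)k]/\sin k$. We find
\begin{equation}
D=[-2d(E-t)]^NQ,\qquad Q=U_N-2\beta e^{iq}U_{N-1}+\beta^2e^{2iq}U_{N-2}.
\label{Q}
\end{equation}
The corner element of the inverse has modulus $1/(2d|Q|)$, so Eq.~(\ref{tmat}) gives
\begin{equation}
T=\frac{4\beta^2\sin^2q}{|Q|^2}.
\label{TQ}
\end{equation}

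For real $\cos k$, separate $e^{-iq}Q$ into real and imaginary parts and use $U_{N-1}^2-U_NU_{N-2}=1$. The result is
\begin{equation}
\frac1T=1+\left[\frac{U_N-2\beta\cos q\,U_{N-1}+\beta^2U_{N-2}}{2\beta\sin q}\right]^2 .
\label{Texact}
\end{equation}
For $0<k<\pi$, the numerator in the bracket equals $\rho\sin[(N+1)k+\varphi]/\sin k$, where $\rho e^{i\varphi}=(1-\beta e^{i(q-k)})(1-\beta e^{-i(q+k)})$. Since
\begin{equation}
\rho^2=(1+\beta^2-2\beta\cos q\cos k)^2-4\beta^2\sin^2q\sin^2k ,
\end{equation}
Eq.~(\ref{band}) follows.

The other two regimes are
\begin{equation}
T\simeq\frac{4\beta^2\sin^2q}{(1+\beta^2\mp2\beta\cos q)^2}\,\frac1{N^2}\quad(\cos k=\pm1),\qquad
T\simeq\frac{4\beta^2\sin^2q\,|1-z^2|^2}{|1-\beta e^{iq}z|^4}\,|z|^{2N}\quad(|z|<1),
\label{asym}
\end{equation}
with $z=e^{ik}$. The first follows from Eq.~(\ref{Texact}) with $U_j=(\pm1)^j(j+1)$. The second follows from Eq.~(\ref{TQ}) and
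\begin{equation}
(z^{-1}-z)\,Q=z^{-N-1}(1-\beta e^{iq}z)^2-z^{N+1}(1-\beta e^{iq}/z)^2 .
\end{equation}
It requires $\beta e^{iq}z\neq1$, which holds if $z$ is real or $\beta\le1$.

For $t=d=g=1$ and $V_0=10$ we have $\beta=1/5$. At $\gamma=1$ the lower EP has $E=1/2$, $\cos k=-1/4$, and $\cos q=-1/20$, which gives $\tau^2>0.139$. As $\gamma$ runs over $(0,6)$, the momentum of the lower EP runs over $(0,2\pi/3)$. The phase $\varphi$ is continuous, and $|\varphi|\le2\arcsin\beta<0.41$. For $N=100$, the argument of the sine in Eq.~(\ref{band}) thus passes through $\pi,2\pi,\dots,67\pi$. At each of these points $T=1$.

A uniform loss $\Gamma$ replaces $E$ by $E+i\Gamma$ in Eq.~(\ref{cosk}) and leaves Eq.~(\ref{TQ}) valid. The bands without loss are
\begin{equation}
\varepsilon_\pm(k)=-2d\cos k\pm\sqrt{(t+2d\cos k)^2-\gamma^2/4}.
\label{csbands}
\end{equation}
They reach $\im\varepsilon=\gamma/2$ only where $t+2d\cos k=0$, and there the real part is $t$. So for $\Gamma=\gamma/2$ the momentum is real only at $E=t$, where Eq.~(\ref{band}) holds. At all other energies the exponential form in Eq.~(\ref{asym}) applies.

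\section{Sum rule for the broken bands}

Let $E$ be real with $c(E)\neq0$. The finite multipliers outside the unit circle are the reflections of the nonzero ones inside it. Jensen's formula therefore gives
\begin{equation}
\int_{-\pi}^{\pi}\ln|\chi(e^{ik})|\,\frac{dk}{2\pi}=\ln|c(E)|+\kappa_{\rm tot}(E).
\end{equation}
Inserting $\chi(e^{ik})=\prod_\alpha[E-\varepsilon_\alpha(k)]$, we obtain
\begin{equation}
\kappa_{\rm tot}(E)-\ln\Big|\frac{E^{\,n-n_0}}{c_0}\Big|
=\sum_\alpha\int_{-\pi}^{\pi}\ln\Big|1-\frac{\varepsilon_\alpha(k)}E\Big|\frac{dk}{2\pi}
-\sum_a\ln\Big|1-\frac{\zeta_a}E\Big| .
\label{thouless}
\end{equation}

For any complex $\zeta$ and $R\ge2|\zeta|$,
\begin{equation}
\int_{-R}^R\ln\Big|1-\frac\zeta E\Big|\,dE=\int_0^R\ln\Big|1-\frac{\zeta^2}{E^2}\Big|\,dE=\pi|\im\zeta|+O(|\zeta|^2/R).
\label{logint}
\end{equation}
This follows from the real part of $\int_0^\infty\ln(1+y^2/E^2)\,dE=\pi y$, valid for $\operatorname{Re}y>0$, with $y=\mp i\zeta$. Real $\zeta$ is covered by continuity.

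The bands are bounded and the logarithmic singularities are integrable. We may thus integrate Eq.~(\ref{thouless}) over $[-R,R]$, exchange the two integrals, and use Eq.~(\ref{logint}) uniformly in $k$. Letting $R\to\infty$ proves Theorem 3.

For the CS lattice, $\chi(z)=(E-t)[E+t+2d(z+z^{-1})]+\gamma^2/4$, so $c(E)=2d(E-t)$ for all $\gamma$. The difference of the two attenuation rates in Eq.~(\ref{sumcs}) is $O(E^{-2})$ by Eq.~(\ref{cosk}). Subtracting the sum rule at $\gamma=0$ and using Eq.~(\ref{csbands}) gives Eq.~(\ref{sumcs}).

\section{Growing modes in finite sized lattices}

{\it Counting the modes.} That $n_-N$ is an upper bound is an instance of Pontryagin's theorem on indefinite inner product spaces \cite{Pontryagin}. We obtain the exact number by a deformation, in the spirit of the inertia theorems for matrices \cite{Ostrowski}.

The function $\sigma(E)$ is analytic for $\im E>0$ and continuous up to the real axis. It obeys $|\sigma|\le2/V_0$ and $\im\sigma\le0$, with $\im\sigma<0$ on $(-V_0,V_0)$.

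First we show that the matrix $\mathcal K(E)$ of Eq.~(\ref{Kmat}) is invertible for all real $E$. Suppose $\mathcal K\psi=0$ with $\|\psi\|=1$. If $|E|<V_0$, the imaginary part of $\psi^\dagger\mathcal K\psi=0$ gives $W^\dagger\psi=0$. Then $\psi$ is an eigenvector of $H_N+\Phi$ of the excluded kind. If $|E|\ge V_0$, the real part of $\psi^\dagger P\mathcal K\psi=0$ bounds $|E|$ by the right side of Eq.~(\ref{wide}), which is a contradiction.

For $\delta,\theta\in[0,1]$, define
\begin{equation}
\mathcal K_{\delta,\theta}(E)=PE+i\delta-\theta\,[P(H_N+\Phi)+\sigma(E)WW^\dagger].
\end{equation}
For real $E$ we have $(\mathcal K_{\delta,\theta}-\mathcal K_{\delta,\theta}^\dagger)/2i\ge\delta$, so the matrix is invertible if $\delta>0$. It is also invertible for large $|E|$ in the closed upper half-plane, uniformly in $\delta$ and $\theta$.

Now move $(\delta,\theta)$ along straight lines from $(0,1)$ to $(1,1)$ and then to $(1,0)$. The determinant never vanishes on the boundary of a large upper half-disk. By the argument principle, the number of zeros inside stays constant. At the start the determinant is $\pm D(E)$. At the end it is
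\begin{equation}
(E+i)^{(n-n_-)N}(-E+i)^{n_-N},
\end{equation}
which has $n_-N$ zeros in the upper half-plane. This proves Theorem 4.

{\it The cross-stitch device.} Here $n_-=1$. For the parameters of Ref.~\cite{Ryu17}, the right side of Eq.~(\ref{wide}) is at most $t+4d+4g^2/V_0=5.4<10$, for every $\gamma$.

It remains to exclude eigenvectors with $p_1=0$ when $\gamma\neq0$. If $E=t$, the second equation in Eq.~(\ref{fano}) gives $p_j=0$ for all $j$. If $E\neq t$, the three-term recursion with $p_0=p_1=0$ gives the same. The first equation then forces $f_j=0$. So there are exactly $N$ growing modes.

To prove Eq.~(\ref{bode}), put $\lambda=e^{iq}$, so that $E=-V_0(\lambda+\lambda^{-1})/2$. The upper half of the unit disk corresponds to $\im E>0$. By Eq.~(\ref{Q}), $\tilde D_\gamma(\lambda)=(2\lambda/V_0)^{2N}D$ is a polynomial with real coefficients, and $\tilde D_\gamma(0)=1$.

For $\gamma\neq0$, its zeros in the open disk are the $N$ points $e^{iq_a}$ and their complex conjugates. Real zeros would have $|E|>V_0$ and are excluded by Eq.~(\ref{wide}). For $\gamma=0$ the device is Hermitian, so it has no nonreal bound-state energies and $\tilde D_0$ has no zeros in the open disk. Jensen's formula, which allows zeros on the circle, gives
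\begin{equation}
\frac1{2\pi}\int_{-\pi}^{\pi}\ln\left|\frac{\tilde D_\gamma(e^{iq})}{\tilde D_0(e^{iq})}\right|dq=2\sum_{a=1}^N\im q_a .
\end{equation}
The integrand is even in $q$. By Eqs.~(\ref{Q}) and (\ref{TQ}), it equals $\frac12\ln[T(q;0)/T(q;\gamma)]$ for $0<q<\pi$. This is Eq.~(\ref{bode}).

\end{document}
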